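\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\RR}{\mathbb R}
\newcommand{\dif}{\,{\rm d}}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Universality of finitely forcible permutons and\\ forcing of permutation graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A limit of permutations (permuton) or of graphs (graphon) is finitely forcible if finitely many densities of substructures determine it. Glebov, Grzesik, Klimo\v sov\'a and Kr\'al' found two families of finitely forcible permutons whose associated graphons are not finitely forcible. We show that such permutons can be almost arbitrary: for every $\eps>0$ there is $k$ such that every permuton forms at least a $1-\eps$ fraction of a permuton that is determined by the densities of permutations of order $k$ and whose graphon is not finitely forcible. In the opposite direction, we prove that the graphon of every permuton with a piecewise polynomial density on polygonal pieces is finitely forcible. This solves both problems posed in their paper. In particular, the limit of random permutation graphs is finitely forcible.
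\end{abstract}

\section{Introduction}

Large dense graphs and large permutations are described by analytic objects called graphons~\cite{book} and permutons~\cite{HKMRS,BFW}. Such an object is determined by the densities of all finite substructures, and it is finitely forcible if finitely many of them suffice. The first examples come from quasirandomness: constant graphons~\cite{CGW} and the uniform permuton~\cite{KP} are determined by substructures of order four.

For graphons, the notion has been studied in depth. Lov\'asz and S\'os~\cite{LSos} proved that step graphons are finitely forcible, and Lov\'asz and Szegedy~\cite{LSz} gave further examples and necessary conditions. Cooper, Kr\'al' and Martins~\cite{CKM} showed that every graphon is a subgraphon of a finitely forcible one. Kr\'al', Lov\'asz, Noel and Sosnovec~\cite{KLNS} showed that the subgraphon can occupy a $1-\eps$ fraction of the vertices. See~\cite{SYZ,Zhang} for recent progress on questions from~\cite{LSz}.

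Much less is known for permutons. Glebov, Grzesik, Klimo\v sov\'a and Kr\'al'~\cite{GGKK} proved that a permuton with a piecewise polynomial distribution function is finitely forcible. Inversion graphs associate a graphon $W_\mu$ with each permuton $\mu$, and they exhibited two one-parameter families of finitely forcible permutons $\mu$ for which $W_\mu$ is not finitely forcible. They left two problems open. Is $W_\lambda$ finitely forcible for the uniform permuton $\lambda$? More generally, is $W_{\mu_M}$ finitely forcible for the step permuton $\mu_M$ given by a matrix $M$? The graphon $W_\lambda$ was also mentioned in this context in~\cite{KP}, and it is the limit of uniformly random permutation graphs~\cite{BBFGP}. We are not aware of an earlier solution of either problem, or of a permuton counterpart of~\cite{CKM}.

We start by extending the first result of~\cite{GGKK} to semialgebraic distribution functions, with a uniform bound on the order of the permutations needed (Theorem~\ref{thm-semi}). We then prove our two main results.

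The first, Theorem~\ref{thm-univ}, replaces the two families from~\cite{GGKK} by a universal one. For every $\eps>0$ there is $k$ such that every permuton occupies a square of measure at least $1-\eps$ in a permuton $\mu$ that is forced by permutations of order $k$, while $W_\mu$ is not finitely forcible. The dependence of $k$ on $\eps$ cannot be avoided (Proposition~\ref{prop-opt}).

The second, Theorem~\ref{thm-graphon}, answers both problems affirmatively. It shows that $W_\mu$ is finitely forcible whenever $\mu$ has a density that is polynomial on each of finitely many polygons. Additional mass on segments is allowed under a mild condition.

Several ideas are borrowed. Expressing integrals of the distribution function by densities comes from~\cite{KP,GGKK}. Storing a limit object in one real number is the strategy of~\cite{CKM}, and our balancing step plays the role of degree balancing in~\cite{GKV,CKM,KLNS}. The graphon constructions do not apply directly, since all relations must now be expressed through two linear orders. In Section~\ref{sect-graphon}, the treatment of nested neighborhoods follows~\cite{DHJ} and the forcing of monotone graphons in~\cite{LSz}.

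\section{Notation}

In this section, we fix the notation and prepare three tools. We write $z_+=\max\{z,0\}$. Integrals in real variables with no stated range are over $[0,1]$.

\subsection{Permutations and permutons}

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ with uniform marginals. The coordinates of a point $p$ are $x_p$ and $y_p$, and points $p,q$ are \emph{inverted} if $(x_p-x_q)(y_p-y_q)<0$. For a permutation $\sigma$ of order $k$, the density $d(\sigma,\mu)$ is the probability that $k$ independent $\mu$-random points are in the relative order $\sigma$. The densities of order $k$ determine those of smaller orders. We write $\mu\equiv_k\mu'$ if they agree in $\mu$ and $\mu'$. A permuton $\mu$ is \emph{$k$-forcible} if $\mu'\equiv_k\mu$ implies $\mu'=\mu$, and it is \emph{finitely forcible} if this holds for some $k$.

Let $F_\mu(x,y)=\mu([0,x]\times[0,y])$ and $H_\mu(x,y)=F_\mu(x,y)-xy$. Both functions are $1$-Lipschitz in each variable, and each of them determines $\mu$. Let $q_\mu(x,y)$ be the probability that $(x,y)$ and two $\mu$-random points contain exactly two inverted pairs.

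We use variables of two sorts, \emph{horizontal} and \emph{vertical}. A \emph{term} is built from real constants, variables, and symbols $F(x,y)$ with $x$ horizontal and $y$ vertical. The allowed operations are addition, multiplication, and integration of a variable from $0$ to $1$ or from $0$ to another variable of the same sort. Substituting $F_\mu$ for $F$ turns a term $T$ into a continuous function $T_\mu$ of its free variables. The next lemma is a variant of~\cite[Theorems 2--4]{GGKK}.

\begin{lemma}\label{lm-term}
For every term $T$, there is $k$, independent of the constants in $T$, such that $\mu\equiv_k\mu'$ implies the following.
\begin{itemize}
\item If $T$ has no free variable, then $T_\mu=T_{\mu'}$.
\item If $T_\mu$ is identically zero, then so is $T_{\mu'}$.
\item If $T=T(x,y)$ with $x$ horizontal and $y$ vertical, then the integrals $\int T_\mu\dif\mu$ and $\int T_\mu q_\mu\dif\mu$ do not change when $\mu$ is replaced by $\mu'$.
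\end{itemize}
\end{lemma}

\begin{proof}
Expand all products. As the marginals are uniform, each integration variable can be sampled as a coordinate of a new $\mu$-random point. A factor $x$, $y$ or $F(x,y)$ is the probability that a new point lies to the left of $x$, below $y$, or both. A factor $q_\mu$ needs two new points, and a variable limit of integration compares two coordinates of the same sort. So every summand is a constant times the probability of an event that depends only on the relative order of boundedly many points. This gives the first and third claims. For the second, apply the first to the integral of $T^2$.
\end{proof}

\subsection{Graphs and graphons}

A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$ on a standard probability space $\Omega$. The measure of $P\subseteq\Omega$ is denoted by $|P|$. The density of a simple graph $G$ is
\[t(G,W)=\int_{\Omega^{V(G)}}\prod_{ij\in E(G)}W(u_i,u_j)\dif u .\]
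We write $W\equiv_nW'$ if the densities of all graphs with at most $n$ vertices agree. Using induced densities gives the same relation. Two graphons are \emph{weakly isomorphic} if $W\equiv_nW'$ for every $n$, and $W$ is \emph{finitely forcible} if there is $n$ such that every $W'\equiv_nW$ is weakly isomorphic to $W$. The graphon $W_\mu$ \emph{associated} with a permuton $\mu$ is defined on $([0,1]^2,\mu)$. It equals $1$ on inverted pairs and $0$ elsewhere.

A \emph{colored graphon} has in addition a measurable map from $\Omega$ to a finite set of colors. We use the same letter for a color and its class. In the density of a colored graph, each vertex ranges over the class of its color, and $\equiv_n$ extends accordingly. The \emph{degree} of $u$ in a class $Q$ is $\deg_Qu=\int_QW(u,w)\dif w$.

For $Z=(z_1,\ldots,z_m)\in\Omega^m$, let $W^Z$ be the colored graphon on $\Omega\times\{0,1\}^m$ obtained by giving each $u\in\Omega$ a random color in $\{0,1\}^m$, whose coordinates are independent with means $W(u,z_i)$. We call the $z_i$ \emph{anchors}. Without its colors, $W^Z$ is weakly isomorphic to $W$. If $W$ takes only the values $0$ and $1$, the color of $u$ is not random and we regard $W^Z$ as defined on $\Omega$. The integral over $Z$ of a polynomial in the densities $t(G,W^Z)$ is a linear combination of densities of simple graphs in $W$, with coefficients independent of $W$.

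\subsection{Semialgebraic functions}

A set has \emph{complexity} at most $D$ if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. The complexity of a function is that of its graph. We freely use quantifier elimination and cylindrical decomposition, both of which preserve bounded complexity~\cite{BPR,BCR}. A set of complexity at most $D$ with empty interior lies in the zero set of a non-zero polynomial of degree at most $D^2$.

\begin{lemma}\label{lm-select}
Let $X\subseteq\RR^r$ be semialgebraic, and let $R(s,z)$ be a polynomial such that $R(s,\cdot)$ is non-zero for each $s\in X$. Every continuous $f:X\to\RR$ with $R(s,f(s))=0$ is semialgebraic, of complexity bounded in terms of $r$, the degree of $R$ and the complexity of $X$.
\end{lemma}

\begin{proof}
A cylindrical decomposition splits $X$ into boundedly many connected cells. Over each cell, the real roots of $R(s,\cdot)$ are continuous functions of bounded complexity with disjoint graphs. On the cell, $f$ equals one of them.
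\end{proof}

The one-variable case of the next lemma is due to Sarig and Yomdin~\cite{SY}. For more variables, we use \emph{constructible} functions, which are sums of products of globally subanalytic functions and logarithms of positive such functions. Semialgebraic functions are constructible. Cluckers and Miller~\cite[Theorem 1.3]{CM} proved that if $f(v,z)$ is constructible and integrable in $z$ for every $v$, then its integral over $z$ is constructible. Constructible functions are definable in $\RR_{\rm an,exp}$, which is o-minimal~\cite{DMM}. Hence the number of intervals of constant sign of $f(v,\cdot)$ is bounded independently of $v$.

\begin{lemma}\label{lm-moment}
For all $r$ and $D$, there is $j_0$ with the following property. If a bounded function of complexity at most $D$ on a box in $\RR^r$ is orthogonal to all monomials with exponents at most $j_0$, then it is zero almost everywhere.
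\end{lemma}

\begin{proof}
After rescaling, the box is $[0,1]^r$ and the values lie in $[-1,1]$. The functions in question form finitely many semialgebraic families. We prove by induction on $r$ that $j_0$ exists for every bounded constructible family $f(v,z_1,\ldots,z_r)$. The case $r=0$ is trivial.

There is $j_1$ such that $f$ changes sign at most $j_1$ times as a function of $z_r$. So, for fixed values of the other variables, some non-zero polynomial $p$ of degree at most $j_1$ satisfies $p(z_r)f\ge0$ almost everywhere. Consequently, $f$ vanishes for almost every $z_r$ at any point where the functions $\int fz_r^j\dif z_r$, $0\le j\le j_1$, all vanish. These functions are bounded constructible families in $r-1$ variables, and the induction hypothesis applies to them.
\end{proof}

\section{Permutons with algebraic structure}

By Lemma~\ref{lm-select}, a continuous function that equals one of finitely many polynomials at each point is semialgebraic. So the following theorem extends~\cite[Theorem 5]{GGKK}. Its proof is a model for Section~\ref{sect-graphon}.

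\begin{theorem}\label{thm-semi}
For every $D$, there is $k$ such that every permuton $\mu$ with $F_\mu$ semialgebraic of complexity at most $D$ is $k$-forcible.
\end{theorem}

\begin{proof}
Let $R$ be a non-zero polynomial of degree at most $D^2$ vanishing on the graph of $F_\mu$, and let $\mu'\equiv_k\mu$ with $k$ large. By Lemma~\ref{lm-term}, $R$ vanishes on the graph of $F_{\mu'}$. By Lemma~\ref{lm-select}, $F_{\mu'}$ has bounded complexity on the set of $(x,y)$ with $R(x,y,\cdot)\ne0$, which has full measure. Lemma~\ref{lm-term} also shows that $F_\mu-F_{\mu'}$ is orthogonal to all monomials of low degree. Lemma~\ref{lm-moment} and continuity give $F_{\mu'}=F_\mu$.
\end{proof}

\section{Permutons with arbitrary structure}

We say that $\mu$ \emph{contains} a permuton $\nu$ \emph{with weight} $w$ if the restriction of $\mu$ to some axis-parallel square is $w$ times a scaled and translated copy of $\nu$. In this section, we first place an arbitrary $\nu$ in a finitely forcible permuton. We then add a small block that prevents the graphon from being finitely forcible.

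\subsection{Embedding a permuton}

\begin{lemma}\label{lm-embed}
Let $n_0\ge3$ be an integer and $a=2e^{-n_0}$. There exist $k$ and a non-zero polynomial $\omega$ such that every permuton $\nu$ is contained with weight $(1-2a)^2$ in a $k$-forcible permuton $\mu$ satisfying $\int H_\mu(x,y)\omega(y)\dif y=0$ for all $x$.
\end{lemma}

\begin{proof}
Let $A=[0,a]$, $L=[a,1-a]$ and $B=[1-a,1]$. The copy of $\nu$ will lie in $L\times L$. The rows and columns in $A$ will measure the copy and compare the results with a sequence of bits. Those in $B$ will make several auxiliary functions expressible by terms.

\medskip\noindent\emph{Auxiliary functions.}
On $[0,1]$, define the Lipschitz functions
\begin{gather*}
\alpha=(a-x)_+,\qquad \beta=((x-a)(1-a-x))_+,\qquad \theta=((x-1+a)(1-x))_+,\\
\varphi=x^{\sqrt2},\qquad u+iv=x^{1+2\pi i},\qquad \chi=\alpha\cdot(u-\kappa x)_+,
\end{gather*}
where $u,v$ are real and $\kappa=\cos(\pi/5)$. The function $\chi$ is positive exactly on the intervals $I_n=(e^{-n-1/10},e^{-n+1/10})$, $n\ge n_0$, and $a/3\le\alpha\le a$ on them. The function $\psi=\chi-\alpha\cdot(u-\kappa x)+\beta+\theta$ vanishes on these intervals and is positive on a dense subset of their complement.

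For a sequence ${\bf c}=(c_n)_{n\ge n_0}$, let $\chi_{\bf c}$ equal $c_n\chi$ on $I_n$ and zero elsewhere. If all $c_n$ lie in $[0,1]$, its Lipschitz constant is at most that of $\chi$. Since $\int_{I_{n+1}}\chi\le3e^{-2}\int_{I_n}\chi$ and $3e^{-2}<1/2$, a sequence $\bf b$ of zeros and ones is determined by the number $\int\chi_{\bf b}$.

For $j=1,2$, let $Q_j=(2x^j-y)(2y-x^j)$. The sets where $Q_1>0$ and $Q_2>0$ are disjoint in $A\times A$ because $a<1/4$. On $I_n\times I_m$, the value $|\ln y-j\ln x|$ is less than $0.3$ if $m=jn$, and it exceeds $0.7>\ln2$ otherwise. So $Q_j$ is positive there if $m=jn$ and negative otherwise. Put
\begin{align*}
K_0&=\alpha(x)\alpha(y)\max\{0,Q_1^3,Q_2^3\},\\
K&=K_0+\frac{\beta(x)\,y\alpha(y)}{1-xy}+\frac{x\alpha(x)\,\beta(y)}{1-\varphi(x)y}.
\end{align*}
The three summands are defined on $A\times A$, $L\times A$ and $A\times L$, respectively, and extended by zero. Each vanishes on the boundary of its rectangle and has a bounded mixed derivative inside. The function
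\[E_j=\chi(x)\chi(y)K_0\cdot\bigl(K_0-\alpha(x)\alpha(y)Q_{3-j}^3\bigr)\]
is positive on the rectangles $I_n\times I_{jn}$ and zero elsewhere.

\medskip\noindent\emph{Encoding $\nu$.}
Let $\mu_0$ be the permuton that contains $\nu$ in $L\times L$ with weight $(1-2a)^2$ and has density $1$ elsewhere. The function $N=H_{\mu_0}$ vanishes outside $L\times L$. For $s,t\in A$, set
\begin{equation}\label{eq-Lambda}
\Lambda(s,t)=st\,\alpha(s)\alpha(t)\iint\frac{N(x,y)\beta(x)^2\beta(y)^2}{(1-xt)(1-\varphi(s)y)}\dif x\dif y .
\end{equation}
As $|\Lambda|\le1$, for each odd $n\ge n_0$ there is $c_n\in[0,1]$ with
\begin{equation}\label{eq-cn}
\iint_{I_n\times I_n}\chi(s)^2E_1(s,t)\bigl(\Lambda(s,t)+1-2c_n\bigr)\dif s\dif t=0 .
\end{equation}
Set $c_n=0$ for even $n$ with $n_0\le n<2n_0$. Recursively, let $b_n=1$ if $c_n\ge1/2$ and $b_n=0$ otherwise, and let $c_{2n}=2c_n-b_n\in[0,1]$. Let $o_n=1$ for odd $n$ and $o_n=0$ for even $n$. Denote by $g_1,\ldots,g_{11}$ the functions
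\[\alpha,\ \beta,\ \theta,\ \varphi,\ u,\ v,\ \chi,\ \chi_{\bf o},\ \chi_{\bf b},\ \chi_{\bf c},\ 0 .\]

\noindent\emph{Balancing.}
Choose orthonormal functions $\Theta_1,\ldots,\Theta_{11}$ in $L^2[0,1]$, each a product of $\theta$ and a polynomial. For any $\zeta>0$, there are polynomials $\omega_1,\ldots,\omega_{11}$ with $\int\omega_i\Theta_j=\delta_{ij}$ and $|\omega_i|\le\zeta$ on $[0,1-a]$. Indeed, approximate the $\Theta_i$ uniformly by polynomials and correct them by a matrix close to the identity. Let $\Pi f=\sum_i\Theta_i\int f\omega_i$, and let $\Pi_x$ and $\Pi_y$ be this operator acting in the indicated variable.

Evaluation at $0$, evaluation at $1$ and integration against the $\omega_i$ are linearly independent functionals on polynomials. Hence there are polynomials $p_i$ of bounded degree, depending linearly on the values of these functionals at $g_i$, such that $\tilde g_i=g_i-p_i$ vanishes at $0$ and $1$ and is orthogonal to all $\omega_j$. In particular, $\tilde g_{11}=0$. For $\eta>0$, define
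\begin{align*}
S(x,y)&=\eta\sum_{i}\bigl(\tilde g_i(x)\Theta_i(y)+\Theta_i(x)\tilde g_i(y)\bigr),\\
H&=(1-\Pi_x)(1-\Pi_y)(N+\eta K)+S .
\end{align*}

For small $\eta$, the function $f=N+\eta K$ is $2$-Lipschitz in each variable, and it is supported in $[0,1-a]^2$. So $\Pi_yf$ is a sum of products of $\Theta_i(y)$ and $2\zeta$-Lipschitz functions of $x$. The same holds symmetrically for $\Pi_xf$, and $\Pi_x\Pi_yf$ is a combination of the products $\Theta_i(x)\Theta_j(y)$ with coefficients $O(\zeta^2)$. Choose first $\zeta$ and then $\eta$ small enough, independently of $\nu$. Then $H-N$ is the distribution function of a signed density bounded by $1/2$ in absolute value. It vanishes on $L\times L$ and on the boundary of the unit square. Therefore $H=H_\mu$ for a permuton $\mu$ containing $\nu$ with weight $(1-2a)^2$. We have $H=N+\eta K$ on $[0,1-a]^2$, and
\begin{equation}\label{eq-bal}
\int H(x,y)\omega_i(y)\dif y=\eta\tilde g_i(x),\qquad\int H(x,y)\omega_i(x)\dif x=\eta\tilde g_i(y).
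\end{equation}
So we can take $\omega=\omega_{11}$. By (\ref{eq-bal}), each $g_i$ is the value in $\mu$ of a term with a horizontal variable and of a term with a vertical variable.

\medskip\noindent\emph{Forcing.}
Let $\mu'\equiv_k\mu$ and $H'=H_{\mu'}$. We apply Lemma~\ref{lm-term} to finitely many terms, which depend on $\nu$ only through their constants, so $k$ depends only on $a$. Every identity displayed below holds in $\mu$, and hence in $\mu'$ when its functions are read as terms. Call a term \emph{fixed} if it has the same value in $\mu$ and $\mu'$.

If $T_\mu$ is the pointwise maximum of fixed terms $T_1,\ldots,T_j$, then $T$ is fixed. Indeed, $\prod_i(T-T_i)=0$ implies $T_{\mu'}\le T_\mu$, and the two functions have equal integrals. So the terms for $\alpha$, $\beta$, $\theta$ and $0$ are fixed. For $\gamma\in\{\sqrt2,1+2\pi i\}$, the continuous solutions of $xf(x)=(\gamma+1)\int_0^xf$ are the multiples of $x^\gamma$, and $\int f$ determines the multiple. This fixes the terms for $\varphi$, $u$ and $v$, and the maximum rule then fixes those for $\chi$. A continuous solution of $f(f-\chi)=0$ is given by a sequence of zeros and ones and is determined by $\int f$. This fixes the terms for $\chi_{\bf o}$ and $\chi_{\bf b}$.

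The maximum rule applied to $\alpha(x)\alpha(y)H$ gives $H'=H$ on $A\times A$. The identity
\[\beta(x)\alpha(y)\bigl((1-xy)H-\eta\beta(x)y\alpha(y)\bigr)=0\]
and its analogue with $\varphi$ give $H'=H$ on $L\times A$ and $A\times L$. Replacing $K_0$ by $H/\eta$ in their definition shows that $E_1$ and $E_2$ are values of fixed terms.

Let $f_1(x)$ and $f_2(y)$ be the values in $\mu'$ of the two terms for $\chi_{\bf c}$. They are Lipschitz and satisfy $\psi f_1=\psi f_2=0$ and
\begin{align*}
E_1(x,y)\bigl(f_1(x)\chi(y)-\chi(x)f_2(y)\bigr)&=0,\\
E_2(x,y)\bigl((2f_1(x)-\chi_{\bf b}(x))\chi(y)-\chi(x)f_2(y)\bigr)&=0 .
\end{align*}
It follows that $f_1=f_2=\chi_{{\bf c}'}$ for a sequence with $c'_{2n}=2c'_n-b_n$. This sequence is bounded: $f_1$ is Lipschitz and vanishes at the ends of $I_n$, while $\chi(e^{-n})\ge(1-\kappa)ae^{-n}/3$. Since $c'_{2^jn}-c_{2^jn}=2^j(c'_n-c_n)$, we get ${\bf c}'={\bf c}$. So the terms for all $g_i$ are fixed.

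Next, consider the term
\[\eta^{-2}\iint H(x,t)H(s,y)H(x,y)\beta(x)\beta(y)\dif x\dif y .\]
On $A\times A$, its value in $\mu$ is $\Lambda(s,t)$. Its value in $\mu'$ is the function $\Lambda'$ given by (\ref{eq-Lambda}) with $H'$ in place of $N$. By (\ref{eq-cn}),
\[\psi(x)\int_0^x\!\!\int_0^1\chi_{\bf o}(s)E_1(s,t)\bigl(\chi(s)(\Lambda(s,t)+1)-2\chi_{\bf c}(s)\bigr)\dif t\dif s=0 .\]
So the double integral, with $\Lambda'$ in place of $\Lambda$, vanishes when $x$ is an end of any $I_n$. Hence $\Lambda'$ also satisfies (\ref{eq-cn}), and $\Lambda'-\Lambda$ has a zero $(s_n,t_n)\in I_n\times I_n$ for every odd $n\ge n_0$. Expanding the denominators gives
\[\sum_{i,j\ge0}m_{ij}\,t_n^{\,i}s_n^{\sqrt2j}=0,\qquad m_{ij}=\iint(H'-H)\beta(x)^2\beta(y)^2x^iy^j\dif x\dif y .\]
The coefficients $m_{ij}$ are bounded, and the numbers $i+\sqrt2j$ are distinct and form a discrete set. Suppose that some $m_{ij}$ is non-zero, and let $r$ be the least value of $i+\sqrt2j$ among such pairs. The corresponding summand has order $e^{-rn}$, and the others add up to $O(e^{-r'n})$ with $r'>r$. This is impossible for large $n$. So all $m_{ij}$ vanish, and $H'=H$ on $L\times L$.

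We now know that $\Delta=H'-H$ vanishes on $[0,1-a]^2$. As the terms for the $g_i$ are fixed, $\Delta$ is orthogonal to each $\omega_i$ in each variable, and $S$ is the value of a fixed term. The function $\widehat H=H-S$ satisfies
\[\theta(y)\Bigl(\widehat H(x,y)-\sum_i\Theta_i(y)\int\widehat H(x,y')\Theta_i(y')\dif y'\Bigr)=0 .\]
So $H'-S$ satisfies this too, and $\Delta(x,\cdot)$ agrees on $B$ with a combination of the $\Theta_i$. For $x\le1-a$, it equals this combination on all of $[0,1]$, and orthogonality to the $\omega_i$ makes it zero. Thus $\Delta(\cdot,y)$ vanishes on $[0,1-a]$ for every $y$. The same argument with the variables exchanged gives $\Delta=0$.
\end{proof}

\subsection{Adding a union of monotone permutations}

Let $\rho$ be the permuton supported on the segments from $(z,2z)$ to $(2z,z)$, $z=1/2,1/4,\ldots$ Its graphon is a disjoint union of cliques of measures $1/2,1/4,\ldots$, which is not finitely forcible by~\cite[Theorem 12]{GGKK}. Let $\rho\oplus_h\mu$ be the permuton containing $\rho$ in $[0,h]^2$ with weight $h$, and $\mu$ in $[h,1]^2$ with weight $1-h$.

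\begin{lemma}\label{lm-sum}
For every $h\in(0,1)$, integer $k$ and non-zero polynomial $\omega$, there is $k'$ with the following property. If $\mu$ is $k$-forcible and $\int H_\mu(x,y)\omega(y)\dif y=0$ for all $x$, then $\mu^+=\rho\oplus_h\mu$ is $k'$-forcible.
\end{lemma}

\begin{proof}
Let $\bar\omega(y)=\omega((y-h)/(1-h))$. On $[h,1]$, the function $\int F_{\mu^+}(x,y)\bar\omega(y)\dif y$ equals an affine function $\ell(x)$ depending only on $h$ and $\omega$. Consider the terms
\[J(x)=\int F(x,y)\bar\omega(y)\dif y-\ell(x),\qquad\bar J(x)=\int_x^1J(s)^2\dif s .\]
Call $[z,z']$ a \emph{layer} of a permuton if its support lies in the union of $[0,z]^2$, $[z',1]^2$ and the segment from $(z,z')$ to $(z',z)$. Inside a layer, $J''(x)=\bar\omega(z+z'-x)$, so $J$ is a non-zero polynomial there. Thus $\mu^+$ satisfies
\begin{equation}\label{eq-layer}
\bar J(0)>0,\qquad\int\bar J(x)\bigl((x+y-3F_{\mu^+}(x,y))^2+q_{\mu^+}(x,y)\bigr)\dif\mu^+=0 .
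\end{equation}
Let $\mu'\equiv_{k'}\mu^+$ with $k'$ large, so that $\mu'$ also satisfies (\ref{eq-layer}). Let $h'>0$ be the least zero of $\bar J_{\mu'}$. Almost every point $p=(x,y)$ of the support of $\mu'$ with $x<h'$ satisfies $x+y=3F_{\mu'}(x,y)$ and $q_{\mu'}(x,y)=0$.

Fix such a point. The set $X$ of points inverted with $p$ has measure $x+y-2F_{\mu'}(x,y)=(x+y)/3>0$. As $q_{\mu'}(x,y)=0$, almost all pairs within $X$ are inverted, and almost no pair with exactly one point in $X$ is. So the support of $\mu'|_X$ is a decreasing set, and it contains the upper left and lower right corners of its bounding box. Almost every point outside $X$ is inverted with neither corner, and hence lies to the lower left or to the upper right of the whole box. By uniformity of the marginals, the box is $[z,z']^2$ for a layer $[z,z']$, and $p$ lies on its segment. Then $F_{\mu'}(x,y)=z$ and $x+y=z+z'$, so $z'=2z$. Moreover, $z'\le h'$ because $J_{\mu'}$ is a non-zero polynomial on the layer.

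Layers of the form $[z,2z]$ are internally disjoint, and we have shown that they cover almost all of $(0,h')$. Hence they tile $(0,h']$, and $\mu'=\rho\oplus_{h'}\mu''$ for some permuton $\mu''$.

Either $h'=1$, or $J_{\mu'}(h')=0$, that is, $\int\min\{h',y\}\bar\omega(y)\dif y=\ell(h')$. The difference of the two sides is a polynomial in $h'$ with second derivative $-\bar\omega$. So $h'$ belongs to a finite set depending only on $h$ and $\omega$. The function $J_{\mu'}$ is determined by $h'$, and $h'$ is the maximum of its support. Finitely many of the values $\int x^jJ(x)\dif x$ distinguish these finitely many functions, so $h'=h$ if $k'$ is large.

Finally, if $\sigma$ has order $j$, then $d(\sigma,\mu')-(1-h)^jd(\sigma,\mu'')$ is determined by $h$ and the densities of shorter permutations in $\mu''$. Induction gives $\mu''\equiv_k\mu$, so $\mu''=\mu$.
\end{proof}

We can now prove the first main result.

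\begin{theorem}\label{thm-univ}
For every $\eps>0$, there is $k$ such that every permuton is contained with weight at least $1-\eps$ in a $k$-forcible permuton whose associated graphon is not finitely forcible.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lm-embed} and~\ref{lm-sum} with $(1-h)(1-2a)^2\ge1-\eps$. It remains to consider the graphon of $\mu^+=\rho\oplus_h\mu$. For every connected graph $G$ with $j$ vertices,
\[t(G,W_{\mu^+})=h^jt(G,W_\rho)+(1-h)^jt(G,W_\mu).\]
Given $n$, choose $W\equiv_nW_\rho$ that is not weakly isomorphic to $W_\rho$, and put it in place of $W_\rho$. This preserves the densities of connected graphs with at most $n$ vertices and changes the density of some connected graph. Densities are multiplicative over components, so $W_{\mu^+}$ is not finitely forcible.
\end{proof}

As for graphons~\cite{KLNS}, the order $k$ must depend on $\eps$. In particular, the theorem fails for $\eps=0$.

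\begin{proposition}\label{prop-opt}
For every $k$, there are a permuton $\nu$ and $\eps>0$ such that no $k$-forcible permuton contains $\nu$ with weight at least $1-\eps$.
\end{proposition}

\begin{proof}
Consider injective affine families $s\mapsto\nu_s$ of permutons, defined near $0$ in $\RR^{k!+1}$. Small perturbations of $\lambda$ give examples. The $k!$ densities of order $k$ form a polynomial map in $s$ of degree at most $k$. Choose a family for which the rank $r\le k!$ of this map at $0$ is maximum, and let $\nu=\nu_0$.

Suppose that $\mu$ contains $\nu$ with weight at least $1-\eps$. Replacing $\nu$ by $\nu_s$ yields another family $\mu_s$, whose density map is uniformly within $k\eps$ of the original one. The degrees are bounded, so the derivatives at $0$ are close too. For small $\eps$, the new map has rank at least $r$ near $0$, and hence exactly $r$ by maximality. The constant rank theorem gives $s\ne0$ with $\mu_s\equiv_k\mu$.
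\end{proof}

\section{Graphons with finite structure}\label{sect-graphon}

A permuton is \emph{polygonal} if it is a finite sum $\sum_if_i\lambda_{A_i}$, where $A_i$ is a convex polygon or a segment, $\lambda_{A_i}$ is the uniform measure on it, and $f_i$ is a polynomial that is non-negative and not identically zero on $A_i$. Let $O$ be the union of the interiors of the two-dimensional $A_i$. Every non-empty open subset of $O$ has positive measure.

We call the permuton \emph{thick} if there is $c>0$ such that all but finitely many axis-parallel lines through the unit square meet $O$ in length at least $c$. This is automatic if no $A_i$ is a segment. Indeed, the density is then bounded by some $C$, so the length is at least $1/C$ for almost every line, and it is a piecewise affine function of the line.

Fix a thick polygonal permuton $\mu$. We will choose anchors that cut the square into small color classes, and show that the colored graphon is finitely forcible. We then find matching anchors in every graphon with the same densities of small graphs.

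We use the following fact. If $X\subseteq\RR^r\times([0,1]^2)^j$ is a Boolean combination of half-spaces, then the $\mu^j$-measure of the fiber of $X$ over $v\in\RR^r$ is a polynomial in $v$ on each of finitely many polyhedral pieces. To see this, parametrize the segments linearly and integrate one variable at a time. Each step integrates polynomials between affine limits.

\subsection{Anchors and rulers}

Let $\EE\subseteq[0,1]$ be a finite set containing the coordinates of the exceptional lines in the definition of thickness. Choose $\gamma>0$ such that $2\gamma(|\EE|+2)<c$ and distinct elements of $\EE$ differ by more than $\gamma$. Then the following holds, also with the coordinates exchanged.
\begin{itemize}
\item[($*$)] For every $x\in[0,1]\setminus\EE$ and all $y_1,y_2$, there is $(x,y)\in O$ such that $y$ has distance more than $\gamma$ from $\EE\cup\{y_1,y_2\}$.
\end{itemize}
Let $\delta=\gamma/10$, and measure distances in the maximum norm. A pair of points is \emph{exceptional} if both lie in $\EE^2$ and they differ in both coordinates. Let $\DD$ be the open set of pairs $(p,q)$ that have distance less than $\delta$ from each other or from an exceptional pair. A point of $O$ \emph{separates} $p$ and $q$ if it shares no coordinate with them and is inverted with exactly one of them. This is an open condition on the three points.

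\begin{lemma}\label{lm-anchor}
Every non-exceptional pair of distinct points is separated. Moreover, there are $m$ and a non-empty open set $U\subseteq(O\setminus\EE^2)^m$ with the following property. If $\widehat P$ is the set of points that have color $P$ in $W_\mu^Z$ for some $Z\in U$, then $\widehat P\times\widehat P\subseteq\DD$ for every color $P$.
\end{lemma}

\begin{proof}
Suppose that $x_p\ne x_q$ and $x_p\notin\EE$. Apply ($*$) to $x_p$, $y_p$ and $y_q$ to get $w=(x_p,y)$. Near $w$, being inverted with $q$ is constant, while being inverted with $p$ changes across the line $x=x_p$. So points on one side of $w$ separate $p$ and $q$. By symmetry, if $p$ and $q$ are not separated, then each coordinate in which they differ has both values in $\EE$. If they differ in one coordinate only, then ($*$) applied strictly between the two values gives a separating point. This proves the first claim.

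Each pair $(p,q)\notin\DD$ is thus separated by some $z\notin\EE^2$. Then $W_\mu(p',z')\ne W_\mu(q',z'')$ for all $(p',q')$ near $(p,q)$ and all $z',z''$ near $z$. The complement of $\DD$ is compact, so finitely many points $z$ suffice. Let $U$ be a product of small neighborhoods of them.
\end{proof}

A color $Q$ is a \emph{ruler} of a color $P$ if there are $w\in\widehat Q$ and $p\in\widehat P$ such that $y_w$ has distance more than $\gamma$ from $\EE\cup\{y_p\}$, or if the same holds for the horizontal coordinates. In any graphon colored by $\{0,1\}^m$, the \emph{profile} $\xi(u)$ of a vertex consists of its color and its degrees in the rulers of that color.

\begin{lemma}\label{lm-ruler}
Let $Q$ be a ruler of $P$, with $w$ and $p$ as in the first case of the definition. For $|\vartheta-x_w|<\delta$, let $M(\vartheta)$ be the set of points of $\widehat P$ inverted with $(\vartheta,y_w)$. These sets are monotone in $\vartheta$, and the neighborhood of each $w'\in\widehat Q$ in $\widehat P$ is $M(x_{w'})$. The second case is symmetric.

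Moreover, for every $Z\in U$, the profile in $W_\mu^Z$ is injective on $([0,1]\setminus\EE)^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-anchor}, every $w'\in\widehat Q$ is within $\delta$ of $w$, and every $u\in\widehat P$ has $y_u$ within $\delta$ of $\EE\cup\{y_p\}$. So $|y_u-y_w|>9\delta$, and the neighborhood of $w'$ is $M(x_{w'})$. Only points $u$ with $|x_u-x_w|<\delta$ can enter or leave $M(\vartheta)$. No two of them are near an exceptional pair, so any two are within $\delta$ of each other. Hence they all lie on the same side of the line $y=y_w$, which gives monotonicity.

Let $p,q\in([0,1]\setminus\EE)^2$ be distinct points of color $P$, say with $x_p\ne x_q$. The proof of Lemma~\ref{lm-anchor} gives a non-empty open set of separating points whose colors are rulers of $P$. So the neighborhoods of $p$ and $q$ in some ruler differ in a set of positive measure. These neighborhoods are nested by the first part, so their measures differ.
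\end{proof}

\subsection{Forcing the colored graphon}

\begin{lemma}\label{lm-rigid}
There is $n$ such that the following holds for every $Z\in U$ and every colored graphon $W$ with $W\equiv_nW_\mu^Z$. There is a map $\phi$ from the space of $W$ to $([0,1]^2,\mu)$ that preserves the measure and, almost everywhere, preserves the colors and satisfies $W(u,v)=W_\mu(\phi(u),\phi(v))$.
\end{lemma}

\begin{proof}
In this proof, bounded means bounded independently of $Z$ and $W$. We use boundedly many densities of colored graphs of bounded order, and this determines $n$. Corresponding color classes of the two graphons have equal measures, and we ignore those of measure zero.

\medskip\noindent\emph{Nested neighborhoods.}
Let $Q$ be a ruler of $P$. The integral of
\[W(u,w)(1-W(u,w'))W(u',w')(1-W(u',w))\]
over $u,u'\in P$ and $w,w'\in Q$ is zero, since this holds in $W_\mu^Z$ by Lemma~\ref{lm-ruler}. Consider the support of the distribution of $W(\cdot,w)\in L^1(P)$, $w\in Q$. By continuity, any $f,g$ in it satisfy $\int f(1-g)=0$ or $\int g(1-f)=0$. Taking $f=g$ shows that they are indicator functions, so the support is a closed chain of sets.

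Let $X$ be the support of the distribution of $\deg_Pw$, $w\in Q$. The chain consists of sets $N(s)$, $s\in X$, with $|N(s)|=s$, and almost every $w\in Q$ has neighborhood $N(\deg_Pw)$ in $P$. Let $s(\ell)$, $0\le\ell\le|Q|$, be the non-increasing rearrangement of $\deg_P$ on $Q$. The common neighborhood of $b\ge1$ vertices of $Q$ is distributed as $N(s(\ell))$ under the measure $b\ell^{b-1}\dif\ell$. In particular, the complete bipartite graph with $i$ vertices in $P$ and $b$ in $Q$ has density
\begin{equation}\label{eq-bip}
\int_0^{|Q|}s(\ell)^i\,b\ell^{b-1}\dif\ell .
\end{equation}
All this applies to $W_\mu^Z$ as well, and we mark its objects by a star.

\medskip\noindent\emph{Degree distributions.}
Complete the graph of $s(\ell)$ to a monotone curve $\Gamma$ from $(s,\ell)=(0,|Q|)$ to $(|P|,0)$ by filling in the jumps. It is a graph over the coordinate $s-\ell$. In the notation of Lemma~\ref{lm-ruler}, the measures of $M(\vartheta)\cap P$ and of $\{w\in Q:x_w<\vartheta\}$ in $W_\mu^Z$ are monotone piecewise polynomial functions of $\vartheta$ of bounded complexity. So $\Gamma^*$ has bounded complexity, and it lies in the zero set of a non-zero polynomial $R(s,\ell)$ of bounded degree. We may divide $R$ by all factors of the form $s-\ell-{\rm const}$, as each vanishes at no more than one point of $\Gamma^*$.

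Integration by parts expresses $\int_\Gamma R^2(\dif s-\dif\ell)$ in terms of $|P|$, $|Q|$ and boundedly many densities (\ref{eq-bip}). This integral is zero for $\Gamma^*$, and hence for $\Gamma$. Since $\dif s-\dif\ell$ is the length element in the sum norm, $R$ vanishes on $\Gamma$. By Lemma~\ref{lm-select}, applied in the coordinates $(s-\ell,s)$, the curve $\Gamma$ has bounded complexity. Lemma~\ref{lm-moment} and (\ref{eq-bip}) with $i=1$ now give $s(\ell)=s^*(\ell)$ almost everywhere. In particular, $X=X^*$, and this set has bounded complexity.

\medskip\noindent\emph{Stars and double stars.}
Take a colored vertex or a colored edge, which we call the \emph{core}. Take also $r\ge0$ distinct pairs, the $i$-th consisting of a core vertex, of color $P_i$ say, and a ruler $Q_i$ of $P_i$. There are boundedly many such choices. Let $X_i$, $N_i$ and $s_i(\ell)$ be the objects above for $P_i$ and $Q_i$.

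For $s\in X_1\times\cdots\times X_r$, let $\Phi(s)$ be the density of the core with the vertex of the $i$-th pair restricted to $N_i(s_i)$ for every $i$. The function $\Phi$ is Lipschitz. If we attach $b_i\ge1$ leaves of color $Q_i$ to the vertex of the $i$-th pair, the resulting graph has density
\begin{equation}\label{eq-star}
\int\Phi\bigl(s_1(\ell_1),\ldots,s_r(\ell_r)\bigr)\prod_ib_i\ell_i^{b_i-1}\dif\ell_1\cdots\dif\ell_r,
\end{equation}
where $\ell_i$ ranges over $[0,|Q_i|]$.

We claim that $R(s,\Phi^*(s))=0$ for a polynomial $R(s,z)$ of bounded degree that is monic in $z$. By Lemma~\ref{lm-ruler}, $N_i^*(s_i)=M_i(\vartheta_i)\cap P_i$ for a real parameter $\vartheta_i$. Here $s_i$ is a piecewise polynomial function of $\vartheta_i$, and $\Phi^*$ is a piecewise polynomial function of $(\vartheta_1,\ldots,\vartheta_r)$, with boundedly many pieces of bounded degree. On a piece where $s_i$ is constant, the set $M_i(\vartheta_i)\cap P_i$ is constant up to a null set, so we can give $\vartheta_i$ a fixed value $\vartheta_i^0$. Thus $\vartheta_i$ is a root of one of boundedly many polynomials, each of the form $\vartheta-\vartheta_i^0$ or $p(\vartheta)-s_i$ with $p$ non-constant. Multiply the factors $z-f(\vartheta_1,\ldots,\vartheta_r)$ over all pieces $f$ of $\Phi^*$, all choices of these polynomials, and all tuples of their complex roots with multiplicity. By the theorem on symmetric polynomials, the product is a real polynomial $R(s,z)$ as claimed.

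For $w_i\in Q_i$, put $s_i=\deg_{P_i}w_i$. The numbers $s_i$ and $\Phi(s)$ are densities of colored graphs with roots $w_1,\ldots,w_r$ and no edge between roots. So the integral of $R(s,\Phi(s))^2$ over the roots is a linear combination of densities of colored graphs of bounded order. It is therefore zero in $W$. By continuity, $R(s,\Phi(s))=0$ on $X_1\times\cdots\times X_r$, and $\Phi$ has bounded complexity by Lemma~\ref{lm-select}. Now Lemma~\ref{lm-moment} and (\ref{eq-star}) for bounded $b_i$ show that $\Phi$ and $\Phi^*$ agree at $(s_1(\ell_1),\ldots,s_r(\ell_r))$ for almost all $\ell_1,\ldots,\ell_r$. Hence the densities (\ref{eq-star}) agree for \emph{all} $b_1,\ldots,b_r$.

\medskip\noindent\emph{The map $\phi$.}
These densities are the moments, on each color or pair of colors, of two compactly supported measures. The first is the distribution of the profile $\xi$. The second is the image of $W(u,v)\dif u\dif v$ under $\xi\times\xi$. So both measures are the same in $W$ and $W_\mu^Z$.

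By Lemma~\ref{lm-ruler}, $\xi^*$ is injective on a Borel set of full measure, so it has a Borel inverse there. The map $\phi=(\xi^*)^{-1}\circ\xi$ preserves the measure and the colors. Moreover, the integral of $W$ over $(\phi\times\phi)^{-1}(Y)$ equals that of $W_\mu$ over $Y$ for every Borel set $Y$ of pairs. Taking for $Y$ the sets where $W_\mu$ is $0$ and where it is $1$ completes the proof.
\end{proof}

\subsection{Finding the anchors}

Let $\tau_n(Z)$ be the vector of the densities in $W_\mu^Z$ of all colored graphs with at most $n$ vertices. The map $\tau_n$ on $[0,1]^{2m}$ is polynomial on finitely many polyhedral pieces. It is Lipschitz because $\mu$ has uniform marginals.

\begin{lemma}\label{lm-inj}
If $Z,Z'\in U$ and $\tau_n(Z)=\tau_n(Z')$ for all $n$, then $Z=Z'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm-rigid} to $W=W_\mu^{Z'}$. We show that $\phi$ is the identity, ignoring null sets throughout. Since $\phi$ preserves colors, $(p,\phi(p))\in\DD$.

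Suppose that $\phi$ moves $p$ by at least $\delta$. Then $(p,\phi(p))$ is near an exceptional pair, so $|x_p-x_{\phi(p)}|>8\delta$. Apply ($*$) to $x_p$, $y_p$ and $y_{\phi(p)}$ to get $w$. Points $w'$ within $\delta$ of $w$ are not within $\delta$ of $\EE^2$, so $\phi(w')$ is within $2\delta$ of $w$. Hence $W_\mu(\phi(p),\phi(w'))$ is the same for all these $w'$. However, $W_\mu(p,w')$ takes both values on sets of positive measure, a contradiction. So $\phi$ moves almost every point by less than $\delta$.

Let $x_p<x_q$. By ($*$), there is a set of positive measure of points $w$ with $x_p<x_w<x_q$ and with $y_w$ more than $\gamma$ away from $y_p$ and $y_q$. For the pairs $p,w$ and $w,q$, the map $\phi$ preserves the vertical order and the property of being inverted, so it preserves the horizontal order. Thus $x_{\phi(p)}<x_{\phi(q)}$. Since $\phi$ preserves $\mu$ and $x_p=\mu\{q:x_q<x_p\}$, we get $x_{\phi(p)}=x_p$. Similarly, $y_{\phi(p)}=y_p$.

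It follows that $z_i$ and $z_i'$ have the same neighborhood up to a null set. As $z_i\notin\EE^2$, Lemma~\ref{lm-anchor} gives $z_i=z_i'$.
\end{proof}

\begin{lemma}\label{lm-pin}
For every $n$, there is $n'$ such that every graphon $W\equiv_{n'}W_\mu$ has anchors $Z'$ with $W^{Z'}\equiv_nW_\mu^Z$ for some $Z\in U$.
\end{lemma}

\begin{proof}
Let $r$ be the maximum rank of the derivative of $\tau_j$, over all $j$ and all points of $U$ near which $\tau_j$ is polynomial. It is attained by some $\tau_{j_1}$ on an open subset of $U$. In suitable smooth coordinates on a small box in this subset, $\tau_{j_1}$ depends only on the first $r$ coordinates. For $j\ge j_1$, the map $\tau_j$ contains $\tau_{j_1}$ and has rank at most $r$ almost everywhere, so its derivatives in the other coordinates vanish almost everywhere. Being Lipschitz, it does not depend on these coordinates. Lemma~\ref{lm-inj} yields $r=2m$.

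After increasing $n$, we may thus assume that $\tau=\tau_n$ is polynomial of rank $2m$ on a non-empty open set $U'\subseteq U$. Let $V$ be the real Zariski closure of $\tau([0,1]^{2m})$. It has dimension $2m$, because $\tau$ is piecewise polynomial in $2m$ variables. Outside an algebraic subset of smaller dimension, $V$ is a smooth manifold of dimension $2m$~\cite[Section 3.3]{BCR}. Choose $Z_0\in U'$ with $\tau(Z_0)$ outside this subset. By the inverse function theorem, there is an open ball $B$ around $\tau(Z_0)$ with $V\cap B\subseteq\tau(U')$.

Write $V$ as the zero set of a polynomial $f$. The set $\tau^{-1}(B)$ has positive $\mu^m$-measure, as $Z_0\in O^m$. By the Weierstrass theorem, there is a polynomial $g$ that is negative on the unit cube outside $B$ and satisfies $\int g(\tau(Z))\dif\mu^m>0$.

Let $\tau_W(Z')$ be the vector of the same densities in $W^{Z'}$. The integrals of $f(\tau_W)^2$ and $g(\tau_W)$ are linear combinations of densities in $W$. So, if $n'$ is large, the first is zero and the second is positive. Hence $\tau_W(Z')\in V$ for almost every $Z'$, and $\tau_W(Z')\in B$ with positive probability. Any $Z'$ with both properties satisfies $\tau_W(Z')\in\tau(U')$.
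\end{proof}

The second main result follows.

\begin{theorem}\label{thm-graphon}
The graphon associated with any thick polygonal permuton is finitely forcible.
\end{theorem}

\begin{proof}
Take $n$ from Lemma~\ref{lm-rigid} and $n'$ from Lemma~\ref{lm-pin}. If $W\equiv_{n'}W_\mu$, then $W^{Z'}\equiv_nW_\mu^Z$ for some $Z'$ and some $Z\in U$. By Lemma~\ref{lm-rigid}, $W^{Z'}$ without its colors is weakly isomorphic to $W_\mu$. Hence so is $W$.
\end{proof}

The permutons $\mu_M$ of~\cite{GGKK} have a constant density on each rectangle of a finite grid, and $\lambda$ is one of them. So the next corollary solves Problems 1 and 2 of that paper.

\begin{corollary}
If a permuton $\mu$ has a density that is polynomial on each part of a partition of the unit square into finitely many polygons, then $W_\mu$ is finitely forcible. In particular, $W_\lambda$ and all graphons $W_{\mu_M}$ are finitely forcible.
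\end{corollary}

\section{Conclusion}

Theorem~\ref{thm-graphon} does not cover all polygonal permutons. It applies to $(1-\eps)\mu+\eps\lambda$ for every polygonal $\mu$ and every $\eps\in(0,1]$, but not to permutons supported on segments alone. Such a permuton may have a point near which the order of the vertices is not seen by any distant vertex, and our rulers are then unavailable. We have not been able to remove the assumption of thickness.

\begin{problem}
Is $W_\mu$ finitely forcible for every polygonal permuton $\mu$?
\end{problem}

The graphons in Theorem~\ref{thm-univ} fail to be finitely forcible because of the cliques added in Lemma~\ref{lm-sum}. We do not know whether the opposite outcome can also be arranged.

\begin{problem}
Is every permuton contained with positive weight in a permuton whose associated graphon is finitely forcible?
\end{problem}

\end{document}
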